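\documentclass[11pt,a4paper]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=30mm]{geometry}
\usepackage{enumitem}
\usepackage{parskip}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{question}{Question}

\newcommand{\R}{\mathbb{R}}
\newcommand{\cato}{\textup{CAT(0)}}
\renewcommand{\leq}{\leqslant}
\renewcommand{\geq}{\geqslant}

\title{Boundary rigidity of \cato\ cube complexes via halfspaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Can a finite cube complex be recovered from the graph distances between its boundary vertices? Haslegrave, Scott, Tamitegama and Tan showed that it can when the complex is \cato\ and embeds in $\R^3$, and Chalopin and Chepoi removed the embedding assumption. Both proofs take the complex apart step by step, updating the boundary distances as they go. We give a short proof in which nothing is removed and no distance is updated. One extremal argument shows that the boundary distances reveal all the halfspaces of the complex and which pairs of them meet, and this information determines the complex. The proof works in every dimension, and uses only the ends of those edges that lie in a unique maximal cube.
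\end{abstract}

\section{Introduction}

Many inverse problems ask how much of a space can be seen from its boundary. In Riemannian geometry, Michel~\cite{Michel} conjectured that a simple manifold is determined by the distances between its boundary points, and Pestov and Uhlmann~\cite{PU} proved this for surfaces. On the discrete side, a finite tree is determined by the distances between its leaves~\cite{Buneman,Zaretskii}. Haslegrave~\cite{Haslegrave} proved the corresponding statement for quadrangulations of the disc with all internal degrees at least $4$. Our subject is the following three-dimensional result.

\begin{theorem}[Haslegrave, Scott, Tamitegama and Tan~\cite{HSTT}]\label{thm:main}
Let $X$ be a finite \cato\ cube complex embedded in $\R^3$. The graph distances in $X$ between the vertices of $\partial X$ determine the combinatorial type of $X$, together with the labelling of these vertices.
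\end{theorem}

The original proof is an induction with four kinds of reduction. It finds a removable row of cubes by thickening the complex and applying Euler's formula. Chalopin and Chepoi~\cite{CC} then gave a much shorter proof, valid in all dimensions and with no embedding. They delete vertices one at a time, beginning with those furthest from a base vertex. The intermediate complexes need not be \cato, so they follow how the boundary changes, compute distances to each newly uncovered vertex, and maintain four invariants of the resulting algorithm.

We show that all of this bookkeeping can be avoided. Call an edge \emph{exposed} if it lies in exactly one maximal cube, which may be the edge itself. We deduce Theorem~\ref{thm:main} from the following statement.

\begin{theorem}\label{thm:exposed}
Let $X$ be a finite \cato\ cube complex, and let $B$ be a set of vertices containing both ends of every exposed edge. Then $X$ is reconstructible from the distances between vertices of $B$.
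\end{theorem}

The set $B$ can be far smaller than the boundary. In an $n\times n\times n$ block of cubes, for example, the exposed edges have $12n-4$ ends in total, while there are $6n^2+2$ boundary vertices.

The reconstruction is explicit. Each ordered pair of adjacent vertices $u,v\in B$ gives the set $\{b\in B: d(b,u)<d(b,v)\}$, and these sets come in complementary pairs. The vertices of $X$ turn out to be the ways of choosing one set from each pair so that any two chosen sets meet. Two such choices are adjacent when they differ in exactly one pair.

Several ingredients are borrowed. Building a complex from such choices is the duality of Sageev~\cite{Sageev} and Roller~\cite{Roller}, whose finite form goes back to Buneman~\cite{Buneman} and to Mulder and Schrijver~\cite{MS}. For plane quadrangulations, Bandelt, Chepoi and Eppstein~\cite{BCE} studied the partitions that halfspaces induce on the boundary, as well as vertex sets meeting intersections of halfspaces. The fact that a vertex furthest from a base vertex lies in a unique maximal cube comes from Mulder~\cite{Mulder} and drives the proof in~\cite{CC}. Our key step, Lemma~\ref{lem:key}, adapts it to edges confined to a halfspace. Finally, Blufstein~\cite{Blufstein} recently replaced an inductive reconstruction by a direct one in the different setting of Helly complexes, using injective hulls.

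Section~\ref{sec:defns} fixes terminology. Section~\ref{sec:outline} proves Theorems~\ref{thm:main} and~\ref{thm:exposed} from the lemmas of Sections~\ref{sec:toolbox} and~\ref{sec:exposed}. Section~\ref{sec:general}, which is not needed for either theorem, shows that the method also gives the full result of~\cite{CC}. We close with a question in Section~\ref{sec:further}.

\section{Definitions}\label{sec:defns}

A cube complex $X$ is \emph{\cato} if it is connected and simply connected, and the link of each vertex is a flag simplicial complex. The link condition says that edges at a vertex which pairwise span squares together span a unique cube. All our complexes are finite. If $X$ is embedded in $\R^k$, then $\partial X$ denotes its topological boundary in $\R^k$.

The \emph{graph} of $X$ is its $1$-skeleton. We write $V$ for its vertex set and $d$ for its graph metric. We say that $X$ is \emph{reconstructible} from the distances on $B\subseteq V$ if the matrix $D=(d(a,b))_{a,b\in B}$ determines $X$ up to an isomorphism respecting the labels in $B$, among all pairs $(X,B)$ satisfying the stated hypotheses.

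Edges are written with their ends in order, and $uv$ \emph{leaves} a set $A\subseteq V$ if $u\in A$ and $v\notin A$. A \emph{halfspace} is a set of the form
\[
W(u,v)=\{x\in V: d(x,u)<d(x,v)\},\qquad uv\text{ an edge}.
\]
The graph of $X$ is bipartite (Theorem~\ref{thm:standard}), so the complement of $W(u,v)$ is the halfspace $W(v,u)$. An \emph{orientation} is a set of pairwise intersecting halfspaces that contains exactly one member of each complementary pair. For example, each vertex $x$ gives the orientation $\sigma_x$ consisting of all halfspaces that contain $x$.

\section{Proof overview and discussion}\label{sec:outline}

The proof rests on three facts.
\begin{enumerate}
\item The vertices of $X$ correspond to the orientations (Lemma~\ref{lem:duality}). This is standard.
\item Exposed edges define every halfspace, and their ends meet every nonempty intersection of two halfspaces (Corollary~\ref{cor:see}). To prove this, we slide an edge across squares, away from a suitable vertex, until it can go no further.
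\item Exposed edges lie on the boundary (Lemma~\ref{lem:boundary}). This is the only use of the embedding.
\end{enumerate}

\begin{proof}[Proof of Theorem~\ref{thm:exposed}]
Call $H\cap B$ the \emph{trace} of a halfspace $H$. From $D$ we can list the sets $W(u,v)\cap B$ for all $u,v\in B$ with $d(u,v)=1$. By Corollary~\ref{cor:see}\ref{see:one}, these are the traces of all the halfspaces.

By Corollary~\ref{cor:see}\ref{see:two}, two halfspaces meet if and only if their traces do. It follows that distinct halfspaces have distinct traces, since one of them meets the complement of the other. Hence $D$ tells us the set of halfspaces, which pairs are complementary, which pairs meet, and which halfspaces contain each $b\in B$. By Lemma~\ref{lem:duality}, this determines $X$ and the position of each $b\in B$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
By Lemma~\ref{lem:boundary}, we may apply Theorem~\ref{thm:exposed} with $B=V\cap\partial X$.
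\end{proof}

\section{Technical toolbox}\label{sec:toolbox}

We quote only the following classical facts about \cato\ cube complexes. Parts~\ref{std:median} and~\ref{std:cubes} are due to Chepoi~\cite[Theorem~6.1]{Chepoi} and Roller~\cite{Roller}. Part~\ref{std:convex} holds in every median graph~\cite{Mulder}.

\begin{theorem}\label{thm:standard}
Let $X$ be a \cato\ cube complex.
\begin{enumerate}[label=\textup{(\roman*)}]
\item\label{std:median} The graph of $X$ is bipartite, and any three vertices have a \emph{median}: a vertex lying on a shortest path between each two of them.
\item\label{std:cubes} $X$ is obtained from its graph by filling in every subgraph isomorphic to the graph of a cube. In particular, every $4$-cycle bounds a square.
\item\label{std:convex} Halfspaces are \emph{convex}: a shortest path with both ends in a halfspace stays in it.
\end{enumerate}
\end{theorem}

The next two lemmas are also well known, and we include their proofs.

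\begin{lemma}\label{lem:basic}
Let $X$ be a \cato\ cube complex.
\begin{enumerate}[label=\textup{(\alph*)}]
\item\label{basic:leave} If an edge $uv$ leaves a halfspace $H$, then $H=W(u,v)$.
\item\label{basic:square} If distinct neighbours $w,w'$ of $u$ are both closer than $u$ to a vertex $z$, then $uw$ and $uw'$ span a square.
\end{enumerate}
\end{lemma}

\begin{proof}
\ref{basic:leave} If some $x\in H$ were closer to $v$ than to $u$, then $v$ would lie on a shortest path from $x$ to $u$, contrary to convexity. So $H\subseteq W(u,v)$, and in the same way $V\setminus H\subseteq W(v,u)$.

\ref{basic:square} We have $d(w,w')=2$ and $d(z,w)=d(z,w')=d(z,u)-1$. A median of $z,w,w'$ is therefore a common neighbour of $w$ and $w'$ at distance $d(z,u)-2$ from $z$. It forms a $4$-cycle with $w,u,w'$.
\end{proof}

\begin{lemma}\label{lem:duality}
Let $X$ be a finite \cato\ cube complex. The map $x\mapsto\sigma_x$ is a bijection from $V$ to the set of orientations, and $d(x,y)=|\sigma_x\setminus\sigma_y|$. Consequently, $X$ is determined by knowing which pairs of its halfspaces are complementary and which pairs meet.
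\end{lemma}

\begin{proof}
Let $x=x_0,\dots,x_n=y$ be a shortest path. The halfspace $W(x_{i-1},x_i)$ contains $x_j$ exactly when $j<i$, so we obtain $n$ distinct members of $\sigma_x\setminus\sigma_y$. There are no others, by Lemma~\ref{lem:basic}\ref{basic:leave}, since each member is left by some edge of the path. This proves the formula, and with it injectivity.

Next, pairwise intersecting halfspaces $H_1,\dots,H_m$ have a common vertex. This is clear for $m\leq2$. For $m\geq3$, choose by induction $y_i\in\bigcap_{j\neq i}H_j$ for $i=1,2,3$. Each $H_j$ contains two of the $y_i$, and so contains their median by convexity. Thus every orientation is contained in some $\sigma_x$, and hence equals it.

The orientations therefore determine the graph of $X$, which determines $X$ by Theorem~\ref{thm:standard}\ref{std:cubes}.
\end{proof}

\section{Existence of exposed edges on the boundary}\label{sec:exposed}

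Throughout this section, $X$ is a finite \cato\ cube complex.

\begin{lemma}\label{lem:key}
Let $H$ and $K$ be halfspaces, possibly equal. If some edge $uv$ has $u\in H\cap K$ and $v\notin H$, then some exposed edge has this property.
\end{lemma}

\begin{proof}
Fix a vertex $z\notin K$. Among the edges $uv$ with $u\in H\cap K$ and $v\notin H$, choose one that maximises $d(z,u)$. Note that $H=W(u,v)$ by Lemma~\ref{lem:basic}\ref{basic:leave}.

Consider any square containing $uv$, with vertices $u,v,x,w$ in cyclic order. We claim that $w$ is closer to $z$ than $u$ is.
\begin{itemize}
\item If $w\notin K$, then $K=W(u,w)$ by Lemma~\ref{lem:basic}\ref{basic:leave}, and the claim holds because $z\notin K$.
\item If $w\in K$, then $wx$ was a candidate in our choice, since $w\in W(u,v)=H$ and $x\notin W(u,v)$. So $d(z,w)\leq d(z,u)$, and the inequality is strict because the graph is bipartite.
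\end{itemize}

Now let $uw_1,\dots,uw_r$ be all the edges at $u$ that span a square with $uv$. By the claim and Lemma~\ref{lem:basic}\ref{basic:square}, any two of them also span a square. The link of $u$ is flag, so $uv,uw_1,\dots,uw_r$ span a cube $C$. Every cube containing $uv$ is spanned at $u$ by some of these edges, and so is a face of $C$. Hence $uv$ is exposed.
\end{proof}

\begin{corollary}\label{cor:see}
Let $H$ and $K$ be halfspaces.
\begin{enumerate}[label=\textup{(\alph*)}]
\item\label{see:one} We have $H=W(u,v)$ for some exposed edge $uv$.
\item\label{see:two} If $H\cap K$ is nonempty, then it contains an end of an exposed edge.
\end{enumerate}
\end{corollary}

\begin{proof}
For~\ref{see:one}, apply Lemma~\ref{lem:key} with $K=H$, followed by Lemma~\ref{lem:basic}\ref{basic:leave}. For~\ref{see:two}, the graph is connected and $H\cap K\neq V$, so some edge $uv$ leaves $H\cap K$. By symmetry we may assume that $v\notin H$, and Lemma~\ref{lem:key} applies.
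\end{proof}

It remains to locate the exposed edges. We use invariance of domain~\cite[Theorem~2B.3]{Hatcher}: a continuous injection from an open subset of $\R^k$ into $\R^k$ has open image.

\begin{lemma}\label{lem:boundary}
If $X$ is embedded in $\R^k$ with $k\geq2$, then every exposed edge lies in $\partial X$.
\end{lemma}

\begin{proof}
Let $e$ be an edge lying in a unique maximal cube $C$, and let $p$ be a point of $e$ other than its ends. Every cube containing $p$ is a face of $C$. As $X$ is finite, it coincides with $C$ near $p$. So if $p\notin\partial X$, then $C$ contains an open ball $U\subseteq\R^k$ around $p$.

Since $C$ embeds in $\R^k$, it has dimension at most $k$, and we can identify it with a face of $[0,1]^k$ (possibly the whole cube). This gives a continuous injection $U\to[0,1]^k$ sending $p$ to a point on an edge of $[0,1]^k$. Its image is not open in $\R^k$, a contradiction. Thus $p\in\partial X$. As $\partial X$ is closed, it contains all of $e$.
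\end{proof}

This completes the proofs of Theorems~\ref{thm:main} and~\ref{thm:exposed}.

\section{Finite \cato\ cube complexes without an embedding}\label{sec:general}

The \emph{combinatorial boundary} of a $k$-dimensional complex, as defined in~\cite{HSTT}, is the union of the cubes of dimension less than $k$ that lie in at most one $k$-cube. For $k\geq2$ it contains every exposed edge. So Theorem~\ref{thm:exposed} already gives the two-dimensional result of~\cite{HSTT}, and the higher-dimensional statements conjectured there.

Chalopin and Chepoi~\cite{CC} use a smaller boundary: the union of the cubes that are a facet of exactly one cube. This contains every \emph{leaf} (vertex of degree $1$). It also contains every exposed edge that lies in a square, as we see by taking a facet through the edge of its maximal cube. Their theorem is therefore a consequence of the following.

\begin{theorem}\label{thm:general}
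Let $X$ be a finite \cato\ cube complex. Suppose that $B\subseteq V$ contains every leaf, and both ends of every exposed edge that lies in a square. Then $X$ is reconstructible from the distances between vertices of $B$.
\end{theorem}

\begin{proof}
First, an edge $uv$ that lies in no square is the only edge leaving $H=W(u,v)$. Indeed, suppose that $xy$ is another. Then $H=W(x,y)$, so some shortest path from $u$ to $y$ ends with $xy$. Its second vertex $w$ differs from $v$, since either $w\in H$ by convexity, or $x=u$ and $w=y$. Both $v$ and $w$ are closer than $u$ to $y$, contradicting Lemma~\ref{lem:basic}\ref{basic:square}.

Call a halfspace \emph{visible} if it is left by an edge with both ends in $B$, and \emph{hidden} otherwise. By the previous paragraph, every exposed edge leaving a visible halfspace has both ends in $B$. By the same paragraph and Corollary~\ref{cor:see}\ref{see:one}, a hidden halfspace is left by exactly one edge.

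\emph{Every halfspace meets $B$.} It suffices to consider an inclusion-minimal halfspace $H$, and we may assume that it is hidden. Let $uv$ be the only edge leaving $H$. If $u$ had a neighbour $w\neq v$, then every path from $V\setminus H$ to $w$ would pass through $u$. This would give $W(w,u)\subseteq H\setminus\{u\}$, contrary to minimality. So $u$ is a leaf, and $u\in B$.

\emph{Visible halfspaces.} Suppose that a visible halfspace $H$ meets a halfspace $K$. If $K\subseteq H$, then $H\cap K$ meets $B$ as just shown. Otherwise $K$, being connected, contains an edge leaving $H$, and $H\cap K$ meets $B$ by Lemma~\ref{lem:key}. As in Section~\ref{sec:outline}, the visible halfspaces therefore have distinct traces, which we can list from $D$. Moreover, a visible halfspace meets another halfspace if and only if their traces meet.

\emph{Hidden halfspaces.} The edges leaving hidden halfspaces are bridges of the graph. Contracting all other edges gives a tree $T$ and a surjection $\pi\colon V\to V(T)$. The hidden halfspaces are exactly the preimages of the halfspaces of $T$, so $\pi(B)$ contains every leaf of $T$. For $a,b\in B$, Lemma~\ref{lem:duality} gives
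\[
d_T(\pi(a),\pi(b))=d(a,b)-|\{H\text{ visible}: a\in H,\ b\notin H\}|,
\]
and the right-hand side is known. These distances determine $T$ and $\pi|_B$, by the classical argument for trees~\cite{Buneman,Zaretskii}. Namely, $T$ is the union of the paths from a fixed $r\in\pi(B)$ to the vertices of $\pi(B)$, and the paths to $s$ and $t$ share exactly their first $\frac12(d_T(r,s)+d_T(r,t)-d_T(s,t))$ edges. (If $B$ is empty, there are no halfspaces and $X$ is a point.) From $T$ we read off the hidden halfspaces, their traces, and which pairs of them are complementary or meet.

We now have this information for all halfspaces, and Lemma~\ref{lem:duality} finishes the proof.
\end{proof}

\section{Further work}\label{sec:further}

Blufstein, Chalopin and Chepoi~\cite{BCC} proved by induction that finite systolic complexes and finite Helly complexes are determined by their boundary distances. Direct descriptions are now available for Helly complexes~\cite{Blufstein} and, by the above, for \cato\ cube complexes. Our argument depends on halfspaces and does not apply to the systolic case.

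\begin{question}
Can the vertices of a finite systolic complex be described directly in terms of its boundary distances?
\end{question}

\end{document}
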